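\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{On the persistence of singularities\\ in higher derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider static spherically symmetric vacuum solutions of polynomial gravity
theories with any number $2N\ge6$ of derivatives. For almost every action we
prove that all series solutions with rational exponents at the origin converge
and have bounded curvature, as Holdom found in examples. But the conclusion that
typical theories are nonsingular at the origin is false. Every nondegenerate
theory has a $(4N-5)$-parameter family of solutions whose curvature diverges like
$1/r$, while those of bounded curvature have only $4N-7$ parameters. When flat
space is a vacuum without tachyons, some of the singular solutions are
asymptotically flat and have no horizon. In addition, almost every theory with
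$8,12,16,\dots$ derivatives has a power law singularity with an irrational
exponent.
\end{abstract}

\section{Introduction}
Close to the center of a Schwarzschild black hole the curvature is so large that
terms in the action with many derivatives must dominate the Einstein term. One may
hope that these terms leave no room for a singularity. The simplest test is
provided by the metrics
\begin{equation}
ds^2=-B(r)dt^2+A(r)dr^2+r^2d\Omega^2 \label{met}
\end{equation}
and the actions
\begin{equation}
S=\int d^4x\sqrt{-g}\,(L_0+L_1+\dots+L_N). \label{act}
\end{equation}
Here $L_n$ is any linear combination of metric contractions of the Riemann tensor
and its covariant derivatives, with $2n$ derivatives of the metric in all.
Solutions are usually sought as series that begin with $A\propto r^\alpha$ and
$B\propto r^\beta$.

With four derivatives there are singular families with $(\alpha,\beta)=(1,-1)$
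and $(2,2)$ \cite{stelle,lpps}. Holdom \cite{holdom} scanned integer exponents
for a range of actions with 6, 8 and 10 derivatives, and apart from special
actions he found only nonsingular solutions. He noted the limits of such a scan,
but concluded that singularities at the origin are confined to a set of theories
of measure zero. The linearized field of a point mass supports this view, since
its curvature is bounded once there are six derivatives \cite{gn}.

The strongest nonlinear results we know of are due to Giacchini and Kol\'a\v r
\cite{gk1,gk2}. For the general six derivative action they showed that Frobenius
solutions with exponents independent of the couplings are nonsingular.
Ref.~\cite{gk1} leaves open whether there are singular solutions of non-Frobenius
type. Ref.~\cite{gk2} points out that a given model might also have exponents that
depend on the couplings, and does not pursue them. In the four derivative theory
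such exponents are studied in \cite{gk3}, and expansions with logarithms are
considered in \cite{perkins}.

Two questions therefore remain. Does the outcome of the scan hold at every order
in derivatives? And does it mean that the singular solutions are gone? We prove
that the answers are yes and no. Singular solutions exist in every theory whose
spin-0 and spin-2 kinetic terms both have the full order $2N\ge6$, and they have
two more parameters than the nonsingular ones. Thus the theories \emph{without}
singular solutions are the ones of measure zero.

The next section puts the field equations in a form that can be used at any
order. Section 3 treats series solutions. In section 4 we find all solutions with
curvature $o(1/r^2)$, without assuming an expansion, and in section 5 we continue
some of the singular ones out to flat space. Section 6 gives a topological
argument for stronger singularities, and section 7 concludes.

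\section{The field equations}
Throughout $N\ge3$ and $m=2N-2$. ``Almost every'' refers to Lebesgue measure on
the finite dimensional space of the $L_N$. As with the Schwarzschild metric, the
vacuum equations are imposed for $r>0$. We do not count a rescaling of $t$ as a
parameter. Let
\[
f=1/A,\qquad z=rB'/2B,\qquad D=r\,d/dr .
\]
A dot denotes the derivative $\sqrt f\,r^{-1}D$ with respect to proper length
$\ell$. With $u=z\sqrt f/r$, $v=\dot r/r$ and $\kappa=1/r^2$, the sectional
curvatures of the $tr$, $t\theta$, $r\theta$ and $\theta\phi$ planes are
\[
K_1=-\dot u-u^2,\quad K_2=-uv,\quad K_3=-\dot v-v^2,\quad K_4=\kappa-v^2 ,
\]
and $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=4(K_1^2+2K_2^2+2K_3^2+K_4^2)$. We
shall use
\[
X=R/2=K_1+2K_2+2K_3+K_4,\qquad W=K_1-K_2-K_3+K_4 .
\]
The Weyl tensor is $W$ times a tensor with constant frame components, and $\Box$
acts on it through $\Box_2=\Box-6v^2$ applied to $W$. Its square is $4W^2/3$ and
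its cube is a nonzero multiple of $W^3$. So every power $W^j$ with $j\ge2$ can
appear in (\ref{act}), as can $W\Box_2^jW$ and $W^2\Box_2^jW$.

Up to total derivatives and terms of at least third order in curvature, the
quadratic terms in the action can be written as \cite{als}
\begin{equation}
Xg_0(\Box)X+Wg_2(\Box_2)W,\qquad g_i(y)=\gamma_iy^{N-2}+\dots \label{quad}
\end{equation}
with polynomials $g_i$. We call the theory \emph{nondegenerate} if
$\gamma_0\gamma_2\ne0$.

Let $E_t$, $E_r$ and $2E_\theta$ be the coefficients of $\delta\ln\sqrt B$,
$\delta\ln\sqrt A$ and $\delta\ln r$ in the variation of the action, with
$\sqrt{-g}$ removed. The trace is $T=E_t+E_r+2E_\theta$, and the Bianchi identity
reads
\begin{equation}
(D+z+3)E_r=T+(z-1)E_t . \label{bi}
\end{equation}
The contribution of $L_n$ to each $E$ is a polynomial in $\kappa$, $u$, $v$ and
the dot derivatives of $u$ and $v$. It has weight $2n$, where $\kappa$ has weight
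two and $u$, $v$ and a dot have weight one. Hence it is $r^{-2n}$ times a
polynomial in the $D^if$ and $D^iz$, and a term with $\kappa^j$ has degree $n-j$
in the $D^if$. In this form the equations hold for either sign of $f$. We write
$\hat E=r^{2N}E$ and $\hat T=r^{2N}T$. In these $L_n$ appears with a factor
$x^{N-n}$, where $x=r^2$.

We need explicit equations only for a Lagrangian $P(X,W)$. Its derivatives with
respect to the $K_i$ are $P_1=P_4=P_X+P_W$ and $P_2=P_3=2P_X-P_W$. The nonzero
variations are
\begin{align*}
\delta\ln\sqrt B=\epsilon:\quad&\delta K_1=-\ddot\epsilon-2u\dot\epsilon,\quad
 \delta K_2=-v\dot\epsilon,\\
\delta\ln\sqrt A=\epsilon:\quad&\delta K_1=u\dot\epsilon-2K_1\epsilon,\quad
 \delta K_2=-2K_2\epsilon,\\
 &\delta K_3=v\dot\epsilon-2K_3\epsilon,\quad\delta K_4=2v^2\epsilon,
\end{align*}
while a Weyl rescaling gives $\delta X=-2X\epsilon-3\Box\epsilon$ and
$\delta W=-2W\epsilon$. Integration by parts yields
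\begin{align}
E_t&=P-K_1P_1-K_2P_2-r^{-2}\frac{d}{d\ell}\big[r^2(\dot P_1+3vP_W)\big],\nonumber\\
E_r&=P-K_1P_1-K_3P_2+3v(v-u)P_W-u\dot P_1-v\dot P_2,\label{P}\\
T&=4P-2XP_X-2WP_W-3\Box P_X.\nonumber
\end{align}
If $P$ contains $\Box$ or $\Box_2$ we read $P_X$ and $P_W$ as variational
derivatives. Then (\ref{P}) omits only the variation of these operators, which
gives terms with as many curvature factors as $P$ itself.

We first linearize the equations of $L_N$ about flat space. Put
\[
z+(f-1)=\sigma r^k,\qquad z-\tfrac12(f-1)=\omega r^k ,
\]
so that $X=-(k+1)\sigma r^{k-2}$ and $W=-(k-2)\omega r^{k-2}$. We have
$P_X=2\gamma_0\Box^{N-2}X$ and $P_W=2\gamma_2\Box_2^{N-2}W$. To lowest order about
flat space
\begin{equation}
\begin{gathered}
T=-3\Box P_X,\qquad r^2E_r=-2DP_X+(D+3)P_W,\\
\Box r^j=j(j+1)r^{j-2},\qquad \Box_2r^j=(j-2)(j+3)r^{j-2}.
\end{gathered}\label{flat}
\end{equation}
It follows that
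\begin{equation}
\begin{gathered}
\hat T=6\gamma_0(k-m+1)\Pi(k)\,\sigma r^k,\qquad
\hat E_r=\Pi(k)(4\gamma_0\sigma-2\gamma_2\omega)r^k,\\
\Pi(k)=(k+1)(k-m)\prod_{j=1}^{m-2}(k-j).
\end{gathered}\label{lin}
\end{equation}
When both vanish so does $E_t$, by (\ref{bi}). A nondegenerate theory thus has
$4N-3$ modes, with exponents
\begin{equation}
k=-1,1,2,\dots,m-2,m\ \ \text{(twice each)},\qquad k=m-1\ \ \text{(once)}.
\label{spec}
\end{equation}
As a check, for $N=3$ the condition $2\gamma_0\sigma=\gamma_2\omega$ at $k=3$ is
eq.~(10) of \cite{gk1}.

Next we write the full equations of a nondegenerate theory as a flow in
$\tau=\ln r$. Let $U=(U_1,U_2)=(r^2X,r^2W)$. This definition is equivalent to
\begin{align}
Df&=-2fz-\tfrac23(U_1-U_2),\nonumber\\
fDz&=fz(1-z)-\tfrac12zDf+1-f-\tfrac13(U_1+2U_2).\label{fz}
\end{align}
So the $\hat E$ are polynomials in $x$, $f^{\pm1}$, $z$ and the $D^iU$. The
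$r^2K_i$ involve no derivative of $U$, and each covariant derivative adds at most
one $D$. Terms in the field equations that have two or more curvature factors, or
that come from $L_n$ with $n<N$, carry at most $m-2$ covariant derivatives. The
remaining terms follow from (\ref{quad}) and (\ref{P}), and we obtain
\begin{align}
\hat T&=-6\gamma_0f^{N-1}D^mU_1+\dots,\nonumber\\
\hat E_t&=-2f^{N-1}(\gamma_0D^mU_1+\gamma_2D^mU_2)+\dots,\label{top}\\
\hat E_r&=-2f^{N-1}\big(\gamma_0(z+2)D^{m-1}U_1+\gamma_2(z-1)D^{m-1}U_2\big)+\dots\nonumber
\end{align}
In each line every omitted monomial has fewer $D$'s in total than the terms shown.

We solve $\hat T=\hat E_t=0$ for $D^mU$. Together with (\ref{fz}) and $Dx=2x$ this
defines a vector field, analytic for $f\ne0$, in the $4N-1$ variables
\[
Y=(x,f,z,U,DU,\dots,D^{m-1}U).
\]
Along the flow (\ref{bi}) gives $D\hat E_r=(m-1-z)\hat E_r$. Since $z+2$ and $z-1$
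never vanish together, $\hat E_r=0$ defines a smooth invariant manifold $\Sigma$
of dimension $4N-2$, on which $dx\ne0$. The vacuum solutions are exactly the
orbits in $\Sigma$ with $x>0$.

The point $Y_0$ with $f=1$ and all other variables zero is a fixed point. The
terms containing $x$ in the $\hat E$ are of at least second order there, since
they contain a curvature factor or $x^N$. The linearization on $\Sigma$ therefore
has the eigenvalue $2$ in the $x$ direction. The modes (\ref{spec}) supply the
other $4N-3$ eigenvectors, so it is diagonalizable.

\section{Series solutions near the origin}
Our first result extends the findings of \cite{holdom,gk1} to every order.

\begin{quote}
\textbf{I.} \emph{For almost every $L_N$ the following holds, whatever the lower
terms in the action. Let $A=ar^\alpha(1+\dots)$ and $B=br^\beta(1+\dots)$ be a
real formal vacuum solution, where $ab\ne0$, $\alpha$ and $\beta$ are rational,
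and the dots are series in positive powers of $r^{1/d}$ for some integer $d\ge1$.
Then
\[
A=1+a_2r^2+a_3r^3+\dots,\qquad B=b(1+b_2r^2+b_3r^3+\dots).
\]
These series converge, and the curvature is bounded at $r=0$.}
\end{quote}

There are countably many pairs $(\alpha,\beta)$, so we may fix one. The leading
equations involve only $L_N$ and are linear in it. For $\alpha\ne0$ they do not
constrain $a$ or $b$. It is then enough to find one $L_N$ that violates them,
since the theories that satisfy them form a proper subspace.

If $\alpha<0$ all the $D^if$ tend to zero, and only the coefficient of $\kappa^N$
survives in $\hat E_r$. For $L_N=X^N$ this coefficient is one.

If $\alpha>0$ the leading terms are those without $\kappa$, and we may take $a>0$.
Then $u=p/\ell$ and $v=q/\ell$, where $p=\beta/(2+\alpha)$ and $q=2/(2+\alpha)$.
Note that $0<q<1$. With $\kappa$ dropped,
\[
\ell^2W=(p-q)(1-p),\qquad \ell^2X=p+2q-p^2-2pq-3q^2 .
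\]
If $W\ne0$ we take $L_N=W^N$, for which $T=(2-m)W^N$. If $W=0$ and $X\ne0$ we take
$L_N=X^N$, for which (\ref{P}) gives
\[
\ell^2(E_r-E_t)=\big[2q(q-1-p)+mp+m(m+1)\big]NX^{N-1}.
\]
The bracket is positive both for $p=q$ and for $p=1$. Finally $W=X=0$ forces
$p=q=\frac12$, where the Ricci tensor has eigenvalues $(-1,3,-1,-1)/4\ell^2$. The
trace $J$ of its $(N-1)$th power is then a nonzero multiple of $\ell^{-m}$. The
choice $L_N=XJ$ gives $T=-3\Box J=-3m(m-\frac12)J/\ell^2\ne0$.

The case $\alpha=0$ needs more care, because $a$ can adjust to the couplings. The
leading metric $A=a$, $B=br^{2z}$ will be called a cone. For the Lagrangian $L_N$
alone the quantities
\[
{\cal T}(z,a)=(ar^2)^NT,\qquad {\cal D}(z,a)=(ar^2)^N(E_r-E_t)
\]
are polynomials in $z$ and $a$. The identity (\ref{bi}) becomes
\begin{equation}
T=(2-m)E_r+(z-1)(E_r-E_t), \label{bicone}
\end{equation}
so the cone solves all the leading equations exactly when ${\cal T}={\cal D}=0$.
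Flat space is the zero at $(z,a)=(0,1)$. In units where $ar^2=1$ we have
$X=a-1-z-z^2$ and $W=X+3z$, and for $L_N=P(X,W)$
\begin{align*}
{\cal T}&=(2-m)P-3m(m-1-z)P_X,\\
{\cal D}&=[(m-2)z+m(m+1)]P_X+(m-2)(z+m-3)P_W .
\end{align*}

Consider the linear map $L_N\mapsto({\cal T},{\cal D})$ at a point other than
$(0,1)$. It is never zero. If $W\ne0$ then $W^N$ has ${\cal T}\ne0$. If $W=0$ then
$X=-3z\ne0$, and $X^N$ can have ${\cal D}=0$ only for $z<0$. But then $X>0$ and
both terms in ${\cal T}$ are negative.

Moreover the images of $X^N$ and $W^N$ have determinant
$N(m-2)(XW)^{N-1}\delta$, where
\[
\delta=[(m-2)z+m(m+1)]W-(z+m-3)[(m-2)X+3Nm(m-1-z)].
\]
The coefficient of $a$ in $\delta$ is $6(m-1)$, and
$\delta(1,0)=-3(m-2)^2(Nm-1)$. Thus on any line of constant $z$, and also on the
line $a=0$, the map has rank two at all but finitely many points. The theories
with a nonflat zero on such a line lie in finitely many hyperplanes and a smooth
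one-parameter family of subspaces of codimension two. This set has measure zero,
and so for almost every $L_N$
\begin{equation}
\text{every real zero other than $(0,1)$ has irrational $z$ and $a\ne0$.}
\label{irr}
\end{equation}

We are left with $\alpha=\beta=0$ and $a=1$, and we may assume
$\gamma_0\gamma_2\ne0$. The lowest noninteger power in $f$ or $z$ would have to
make (\ref{lin}) vanish. By (\ref{spec}) there is no such power.

The modes with $k=1$ remain, and these have curvature of order $1/r$. For $N=3$
they are known to be obstructed at the next order \cite{gk2}, and we now show this
for all $N$. Let $(\sigma,\omega)$ be their amplitudes. Since $\Pi(2)=0$, the
$r^2$ terms of $f$ and $z$ drop out of $\hat T$ and $\hat E_r$ at order $r^2$. The
lower terms in the action first enter at order $r^3$. We get two conditions
\begin{equation}
Q_T(\sigma,\omega)=Q_r(\sigma,\omega)=0, \label{Q}
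\end{equation}
where the $Q$'s are quadratic forms that depend linearly on $L_N$. Their resultant
is a polynomial in $L_N$, so we need only one $L_N$ for which it is nonzero. Take
\[
L_N=X^2\Box^{N-3}X+W^2\Box_2^{N-3}W .
\]
At second order we may use (\ref{flat}), with $X=-2\sigma/r$ and $W=\omega/r$.
Then
\begin{align*}
P_X&=2X\Box^{N-3}X+\Box^{N-3}X^2=c_0\,\sigma^2r^{2-m},\\
P_W&=2W\Box_2^{N-3}W+\Box_2^{N-3}W^2=c_2\,\omega^2r^{2-m}.
\end{align*}
Here $c_0>0$, while $c_2=3$ for $N=3$ and $c_2=-16$ for $N=4$. For $N\ge5$ the
first term in $P_W$ vanishes and the second does not, since $\Box_2$ annihilates
no negative even power. We find
\[
Q_T=-3(m-2)(m-3)c_0\sigma^2,\qquad Q_r=2(m-2)c_0\sigma^2+(5-m)c_2\omega^2 .
\]
As $m$ is even and at least 4, the only common complex zero is $\sigma=\omega=0$.
The same is therefore true for almost every $L_N$. Thus $f-1$ and $z$ begin at
order $r^2$.

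Convergence follows by the usual argument. Subtract from the formal series $Y(r)$
its terms through order $r^m$. The remainder obeys $(D-\Lambda)y=G(r,y)$, where
$\Lambda$ is the linearization at $Y_0$, $G$ is analytic, $G(r,0)=O(r^{m+1})$ and
$\partial_yG(0,0)=0$. On series that start at order $m+1$ the operator
$(D-\Lambda)^{-1}$ is bounded in the norm $\sum|y_k|\epsilon^k$, uniformly in
$\epsilon$. For small $\epsilon$ a contraction gives a convergent solution, which
is the unique formal one. The $K_i$ are then bounded, and I is proved.

Such solutions do exist. Even series with $A(0)=1$ describe metrics that are
smooth at the origin, so that $\hat T$ and $\hat E_r$ are automatically
$O(r^{m+2})$. The coefficients $a_2,b_2,a_4,b_4,\dots,a_m,b_m$ are thus free, and
(\ref{lin}) determines the others recursively.

\section{Solutions with logarithms}
The obstruction (\ref{Q}) excludes a power series, but it does not exclude a
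solution. We now make no assumption of an expansion, and no assumption on the
couplings beyond $\gamma_0\gamma_2\ne0$.

\begin{quote}
\textbf{II.} \emph{In any nondegenerate theory, every vacuum solution with
$R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=o(r^{-4})$ as $r\to0$ has the form
\begin{equation}
\begin{aligned}
A&=1+a_1r+O(r^2\ln r), & R&=\frac{4a_1-2b_1}{r}+O(\ln r),\\
B/b&=1+b_1r+O(r^2\ln r), & W&=\frac{a_1+b_1}{2r}+O(\ln r).
\end{aligned}\label{log}
\end{equation}
These solutions form a family with $4N-5$ parameters, in which every pair
$(a_1,b_1)$ occurs. The curvature is bounded if and only if $a_1=b_1=0$, and this
subfamily has $4N-7$ parameters.}
\end{quote}

The hypothesis says that each $r^2K_i$ tends to zero. Hence $f\to1$, $z\to0$ and
$U\to0$. We must show that the derivatives of $U$ also tend to zero. On an
interval of $\tau$ of length at least one we have the interpolation inequality
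\cite{nir}
\begin{equation}
\sup|D^jU|\le C\Big(\sup|U|+(\sup|U|)^{1-j/m}(\sup|D^mU|)^{j/m}\Big),\quad 0<j<m,
\label{int}
\end{equation}
with $C$ independent of the interval. Fix a sufficiently negative $\tau_0$ and let
$\mu=1+\sup|D^mU|$ on $[\tau_1,\tau_0]$. By (\ref{top}), $D^mU$ is a sum of
monomials with bounded coefficients and at most $m-1$ derivatives each. So
$\mu\le C\mu^{(m-1)/m}$, and $\mu$ stays bounded as $\tau_1\to-\infty$. Applying
(\ref{int}) on unit intervals now gives $Y\to Y_0$.

We use the unstable manifold theorem \cite{hartman}. At a fixed point of a smooth
vector field there is a smooth, locally invariant manifold tangent to the
generalized eigenspaces whose eigenvalues have positive real part. Its orbits
approach the point exponentially as $\tau\to-\infty$, at any rate below the least
of these real parts. If no eigenvalue has zero real part, every orbit that tends
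to the point as $\tau\to-\infty$ eventually lies in it.

By (\ref{spec}) the unstable manifold ${\cal U}$ of $Y_0$ has codimension two in
$\Sigma$, and so dimension $4N-4$. The solutions in II are exactly its orbits with
$x>0$. They have $4N-5$ parameters.

To find their form we take coordinates $y$ on $\Sigma$ in which
$Dy=\Lambda y+O(|y|^2)$ with $\Lambda$ diagonal. Let $y_1$ denote the two
components with eigenvalue one. We shift $\tau$ so that $\tau=\ln(r/r_0)$, with
$y(0)\in{\cal U}$ close to $Y_0$. For $\tau\le0$ we have
$|y|\le C|y(0)|e^{3\tau/4}$, and the derivative of $y$ with respect to $y(0)$
along ${\cal U}$ is $O(e^{3\tau/4})$. Hence
\begin{equation}
c=\lim_{\tau\to-\infty}e^{-\tau}y_1
 =y_1(0)-\int_{-\infty}^0e^{-\tau}(Dy_1-y_1)\,d\tau \label{c}
\end{equation}
exists and is a $C^1$ function on ${\cal U}$, with differential $dy_1$ at $Y_0$.

Now apply variation of constants, integrating from $-\infty$ for the eigenvalues
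$\pm1$ and from $0$ for the others. This gives $y=ce^\tau+O(e^{3\tau/2})$. A second
application improves the error to $O(|\tau|e^{2\tau})$, and to $O(e^{2\tau})$ when
$c=0$. The amplitudes of the $k=1$ modes are
\[
c/r_0=(\sigma,\omega)=\big(\tfrac12b_1-a_1,\ \tfrac12(a_1+b_1)\big),
\]
and (\ref{log}) follows.

If $c\ne0$ then $R$ or $W$ diverges. If $c=0$ then $f-1$, $z$ and $U$ are $O(r^2)$
and the $K_i$ are bounded. The map $(x,c)$ from ${\cal U}$ to $\mathbb R^3$ is a
submersion at $Y_0$, so $c=0$ has codimension two. The map also attains the value
$(r_0^2,r_0\sigma,r_0\omega)$ for any given $(\sigma,\omega)$ once $r_0$ is small.
This proves II.

It is now clear why a scan misses these solutions. The quadratic terms in the flow
drive the $k=2$ modes at resonance, and they produce a term $r^2\ln r$ whenever
(\ref{Q}) fails. For almost every theory this happens for all $c\ne0$.

\section{Asymptotically flat solutions}
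One might still hope that the singular solutions are removed by the boundary
condition at infinity. We now set $L_0=0$ and $L_1=X$. The squared masses of the
massive spin-0 and spin-2 modes are then the roots of
\[
h_0(y)=1-3yg_0(y),\qquad h_2(y)=1+3yg_2(y).
\]
We exclude tachyons, but allow complex and repeated roots.

\begin{quote}
\textbf{III.} \emph{Let the theory be nondegenerate, and let $h_0$ and $h_2$ have
no negative real root. Then there is a $(2N-3)$-parameter family of vacuum
solutions on $0<r<\infty$ with $A,B>0$. They have the form (\ref{log}) at the
origin, and both $B$ and $1/A$ equal $1-2M/r+O(r^{-2})$ at infinity. The triple
$(M,a_1,b_1)$ takes every value in a neighborhood of zero.}
\end{quote}

In particular there are naked singularities of every sufficiently small mass,
including zero and negative mass.

We build the exterior in isotropic coordinates, on $\rho\ge1$,
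\[
ds^2=-e^{2\Phi}dt^2+e^{-2\Psi}(d\rho^2+\rho^2d\Omega^2).
\]
Here $r=\rho e^{-\Psi}$, $\sqrt f=1-\rho\Psi'$ and $z=\rho\Phi'/\sqrt f$. As is
familiar from the linearized theory \cite{stelle,gn}, the two spins are separated
by $\chi_0=\rho(\Phi-2\Psi)$ and $\chi_2=\rho(\Phi+\Psi)$. At first order
\begin{equation}
z+(f-1)=D(\chi_0/\rho),\qquad z-\tfrac12(f-1)=D(\chi_2/\rho), \label{chi}
\end{equation}
so that $X=-\Box(\chi_0/\rho)$ and $W=-\rho^{-2}D(D-2)(\chi_2/\rho)$. In $E_t$ the
operator acting on $-P_W$ is ${\cal O}=\rho^{-2}(D+1)(D+3)$. It satisfies
${\cal O}\Box_2=\Box{\cal O}$ and ${\cal O}W=-\Box^2(\chi_2/\rho)$. From (\ref{P})
the linear parts of $\rho T$ and $\rho(3E_t-T)$ are then
$-2h_0(\partial_\rho^2)\chi_0''$ and $2h_2(\partial_\rho^2)\chi_2''$. The exact
equations $T=E_t=0$ thus take the form
\[
h_i(\partial_\rho^2)\chi_i''={\cal N}_i(\chi),\qquad i=0,2,
\]
with ${\cal N}$ of at least second order.

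We work with $C^{2N}$ functions and the norm
\[
\|\chi\|=\sup_{\rho\ge1}\sum_{j=0}^{2N}\rho^{\min(j,2)}|\partial_\rho^j\chi| .
\]
A Cartesian derivative of $\Phi$ or $\Psi$ of order $j$ is then
$O(\rho^{-1-\min(j,2)})$. The field equations are polynomials in $e^{2\Psi}$ and
these derivatives, and each term has at least two derivatives. Every nonlinear
term is therefore $O(\rho^{-4})$. So ${\cal N}$ is a smooth map into the
continuous functions with norm $\sup\rho^3|\cdot|$.

By hypothesis $h_i(-k^2)$ has no zero for real $k$, so $h_i(\partial_\rho^2)$ has
an exponentially decaying Green function on the line. Given a source of order
$\rho^{-3}$, we extend it continuously by a constant to $\rho<1$, convolve with
the Green function, and integrate twice from infinity. The result is
$O(\rho^{-1})$, its first derivative is $O(\rho^{-2})$, and its derivatives of
orders $2$ to $2N$ are $O(\rho^{-3})$. This defines a bounded right inverse
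${\cal G}$ of the linear operator.

The decaying solutions $\eta_i$ of $h_i(\partial_\rho^2)\eta_i=0$ form a real space
of dimension $N-1$. By the implicit function theorem the equation
\begin{equation}
(\chi_0,\chi_2)=(M+\eta_0,\,-2M+\eta_2)+{\cal G}{\cal N}(\chi) \label{ext}
\end{equation}
has a small solution that depends smoothly on the $2N-1$ small parameters
$(M,\eta_0,\eta_2)$. It has the stated behavior at infinity.

We must also check $E_r$. The Bianchi identity makes $r^3\sqrt B\,E_r$ constant.
The linear part of $E_r$ vanishes on the leading term $\Phi=\Psi=-M/\rho$, and all
other contributions are $O(\rho^{-4})$. So the constant is zero. The value of $Y$
at $\rho=1$ therefore defines a smooth map from the parameters to $\Sigma$.

Minkowski space is an orbit in ${\cal U}$, and we continue ${\cal U}$ along this
orbit to $x=1$. Its tangent space there consists of the linearized solutions that
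tend to zero as $r\to0$. The linearized form of (\ref{ext}) is entire in $\rho$,
and the right sides of (\ref{chi}) have the expansions
\[
-\chi_i(0)/r+\tfrac12\chi_i''(0)\,r+O(r^2).
\]
It is thus tangent to ${\cal U}$ exactly when $\chi_0(0)=\chi_2(0)=0$.

Now $\eta_i(0)$ and $\eta_i''(0)$ can be chosen freely. For $N\ge4$ this is because
the $\eta_i$ are all the solutions of a constant coefficient equation of order
$N-1\ge3$. For $N=3$ that equation is
$\eta''+(\mu_1+\mu_2)\eta'+\mu_1\mu_2\eta=0$, where the masses have
${\rm Re}\,\mu_j>0$, and we adjust $\eta''(0)$ through $\eta'(0)$.

The two conditions $\chi_i(0)=0$ are therefore independent, and our map is
transverse to ${\cal U}$. The parameters that it sends into ${\cal U}$ form a
manifold of dimension $2N-3$. The corresponding orbits stay close to the Minkowski
orbit all the way to $Y_0$, so $A$ and $B$ remain positive and finite. On this
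manifold $(M,\sigma,\omega)$ is a $C^1$ function by (\ref{c}). Its differential at
flat space is $(M,\frac12\chi_0''(0),\frac12\chi_2''(0))$, which is onto. This
proves III.

\section{Irrational exponents}
The singularities found so far grow out of linear modes. There are also stronger
ones that are nonlinear in origin, and they come from the cones of section 3.

Let $F(K_1,K_4)$ be the value of $L_N$ on the product of two 2-dimensional spaces
with constant curvatures $K_1$ and $K_4$. It is a form of degree $N$, and terms
with covariant derivatives do not contribute to it. Let $n_+$ and $n_-$ be the
numbers of positive and negative roots $\lambda$ of $F(-1,\lambda)$.

\begin{quote}
\textbf{IV.} \emph{For almost every $L_N$ that satisfies
\begin{equation}
n_+-n_-\ne-{\rm sgn}(\gamma_0\gamma_2), \label{crit}
\end{equation}
and whatever the lower terms in the action, there is a vacuum solution near $r=0$
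with
\[
A=a+O(r^\epsilon),\qquad B=br^\beta\big(1+O(r^\epsilon)\big),
\]
where $\epsilon>0$, $ab>0$ and $\beta$ is irrational. The product
$r^4R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ has a positive limit. For even $N$
almost every $L_N$ satisfies (\ref{crit}).}
\end{quote}

We may assume (\ref{irr}) and $\gamma_0\gamma_2\ne0$. We may also assume that
$F(-1,\lambda)$ has degree $N$ and simple nonzero roots. This holds for the trace
of the $N$th power of the Ricci tensor, where $F=2K_1^N+2K_4^N$, and so it holds
off a proper algebraic subset. Then $n_+-n_-$ has the parity of $N$, which gives
the last statement.

The idea is to compute the winding number of $({\cal T},{\cal D})$ around a large
curve in the $(z,a)$ plane. Give $z$ weight one and $a$ weight two. On a cone
$u=z/\ell$, $v=1/\ell$ and $\kappa=a/\ell^2$. Each $\ell^{2N}E$ thus has weight at
most $2N$, and this weight is reached only by the monomials in $u$ and $\kappa$
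alone. These are the terms that survive for constant $u$ and $r$, that is on the
product space with $K_1=-z^2$ and $K_4=a$.

On the product space $E_t=E_r$ by symmetry. As in the entropy function method
\cite{sen}, we find the field equations by rescaling each factor by a constant. No
total derivative appears, since the curvature and the variation are covariantly
constant. With $F_i=\partial F/\partial K_i$ the result is
\[
E_t=E_r=F-K_1F_1,\qquad E_\theta=F-K_4F_4 .
\]
On a cone (\ref{bicone}) is equivalent to $z(E_r-E_t)=mE_r+2E_\theta$. Using
$K_1F_1+K_4F_4=NF$, we find that the leading parts of ${\cal T}$ and ${\cal D}$,
of weights $2N$ and $2N-1$, are
\begin{equation}
(m-2)\big(-F(-z^2,a),\ zF_1(-z^2,a)\big). \label{lead}
\end{equation}

At a root of $F(-1,\lambda)$ we have $F_1=\lambda F_4\ne0$. Since also
$F(0,1)\ne0$, the map (\ref{lead}) vanishes only at $z=a=0$. By scaling it is
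proper, and its degree equals the winding number of $({\cal T},{\cal D})$ around
$z^4+a^2=\varrho^4$ for large $\varrho$.

To find the degree we count the points where (\ref{lead}) takes the value $(0,1)$.
They have $a=\lambda z^2$ with $\lambda$ a real root, and
$(m-2)z^{2N-1}F_1(-1,\lambda)=1$. There is exactly one for each root. The
coordinates $(z,\lambda)$ have the same orientation as $(z,a)$, and in them the
Jacobian is
\[
(m-2)^2(2N-1)z^{4N-2}F_1(-1,\lambda)F_4(-1,\lambda).
\]
This has the sign of $\lambda$. The winding number is therefore $n_+-n_-$.

Next we find the contribution of flat space. Near $(z,a)=(0,1)$ we use (\ref{lin})
with $k=0$, $\sigma=z-(a-1)$ and $\omega=z+\frac12(a-1)$. By (\ref{bicone}),
${\cal D}=(2-m)\hat E_r-\hat T$ at first order. Thus
\[
\frac{\partial({\cal T},{\cal D})}{\partial(z,a)}
=-18(m-1)(m-2)\,\Pi(0)^2\,\gamma_0\gamma_2 ,
\]
and the flat zero has index $-{\rm sgn}(\gamma_0\gamma_2)$. If (\ref{crit}) holds
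there must be another real zero. By (\ref{irr}) it has $a\ne0$ and irrational
$\beta=2z$.

This cone solves the theory $L_N$ exactly. In the full theory it is a fixed point
$Y_*\in\Sigma$ with $x=0$. Since $Dx=2x$, the nonzero covector $dx$ is a left
eigenvector of the linearization there, with eigenvalue $2$. It annihilates the
generalized eigenspaces of all other eigenvalues, so it cannot vanish on that of
the eigenvalue $2$. The unstable manifold of $Y_*$ therefore contains points with
$x>0$. Their orbits are vacuum solutions with $Y=Y_*+O(r^\epsilon)$, and on them
\[
r^4R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\to
\frac4{a^2}\big[z^2(z-1)^2+2z^2+(a-1)^2\big]>0 .
\]
This proves IV. The argument does not fix the sign of $a$. When $a<0$ the
singularity is spacelike, as it is for the Schwarzschild metric.

For odd $N$ the criterion covers at least half of the theories, in the following
sense. Subtracting $2\gamma_0X\Box^{N-2}X$ from $L_N$ is a linear reflection that
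reverses $\gamma_0$ and leaves $\gamma_2$ and $F$ unchanged. At least one of any
two nondegenerate theories related in this way satisfies (\ref{crit}).

\section{Conclusion}
At every order beyond four derivatives, the series solutions of a typical theory
with rational exponents are nonsingular. But this reflects the form assumed for
the solutions. Every nondegenerate theory has solutions with a curvature
singularity at the origin. Among the solutions with curvature $o(1/r^2)$, the
nonsingular ones have codimension two. For even $N$ a typical theory also has a
power law singularity, whose irrational exponent hides it from a scan over
integers.

Some questions are left open. We have not decided whether, for odd $N$, there is an
open set of theories with no power law singularity, nor whether the solutions of
section 6 extend to a weak gravity region. The asymptotically flat solutions were
constructed only for small mass. Their linearized versions are sourced by
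derivatives of a delta function, so they do not conflict with the regularity of the
field of an ordinary point mass \cite{gn}. We have also said nothing about
stability or formation in collapse. If these theories avoid singularities, the
reason must be found there or in the coupling to matter, since the static vacuum
equations allow them.

\end{document}
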